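\documentclass[draftclsnofoot,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Van}{\mathsf{V}}

\begin{document}

\title{Optimal-access MSR codes with the smallest subpacketization need only fields of size $\Theta(n)$ for any number of helper nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Li et al. (arXiv:2303.10467) obtained $(n,k)$ Minimum Storage Regenerating (MSR) codes for every number $d$ of helper nodes. With $s=d-k+1$, their subpacketization is $s^{\lceil n/(s+1)\rceil}$, or $s^{\lceil n/s\rceil}$ with optimal access. These codes use $ns$ distinct field elements, and the field size guaranteed for general parameters is exponential in $s$. In this paper, we determine the order of the field size that is needed. For all $n,k,d$, we give closed-form codes with the same two subpacketizations over every field with at least $4(n+s)$ elements. We also prove a converse for optimal-access codes, linear or not, in which the accessed coordinates depend only on the failed node. If $k\ge\lceil n/s\rceil+2$, then subpacketization $s^{\lceil n/s\rceil}$ is impossible over alphabets of size at most $n/4$, and the smallest possible node size is $s^{\lceil n/s\rceil}(\log_2 n+O(1))$ bits.
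\end{abstract}

\section{Introduction}\label{sect:intro}

\IEEEPARstart{T}{he} repair problem for MDS codes goes back to Dimakis et al. \cite{Dimakis10}. An $(n,k)$ MDS array code has $n$ nodes, each storing $\ell$ symbols, and any $k$ of them determine the other $r=n-k$. The number $\ell$ is the subpacketization. Suppose that one node fails and is rebuilt from $d$ helper nodes, where $k+1\le d\le n-1$, and put
\[
s=d-k+1 .
\]
By the cut-set bound of \cite{Dimakis10}, the helpers must send at least $d\ell/s$ symbols in total. The code is a Minimum Storage Regenerating (MSR) code if every node can be rebuilt from every set of $d$ other nodes, each sending $\ell/s$ symbols. It has \emph{optimal access} if each helper simply sends $\ell/s$ of the symbols that it stores. We call the access \emph{uniform} if the positions of these symbols depend only on the failed node.

For uniform optimal access, Balaji et al. \cite{Balaji22}, building on \cite{Tamo14}, proved that $\ell\ge\min\{s^{\lceil n/s\rceil},s^{k-1}\}$. The value $s^{\lceil n/s\rceil}$ was attained over fields of size $O(n)$ for $d=n-1$ in \cite{Ye17b,Sasid16,Li18} and for $s\le4$ in \cite{Vajha23}. For general $d$, it was first attained over exponentially large fields \cite{Rawat16}. Without optimal access, one can do better. Wang, Tamo and Bruck \cite{Wang16} reached $r^{k/(r+1)}$ for the repair of systematic nodes from $n-1$ helpers, and Alrabiah and Guruswami \cite{AG21} asked whether this is possible over smaller fields. Wang, Li, Hu and Ye \cite{WLHY22} reached $2^{\lceil n/3\rceil}$ for all nodes, with $s=2$ and a field of size about $2n$.

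The work closest to this paper is that of Li, Wang, Hu and Ye \cite{LWHY24}, who reached both $s^{\lceil n/s\rceil}$ with optimal access and $s^{\lceil n/(s+1)\rceil}$ for every $d$. Their codes are defined by $ns$ distinct field elements, which must avoid the zeros of about $2^s$ determinants for each group of nodes. In the optimal-access case, they prove that such elements exist if the field size $q$ is at least $ns+(s-1)2^{s-2}$, and that $q>ns$ is enough when $n$ is large compared with $s$. The field size is therefore linear in $n$ only for bounded $s$. Later work for general $d$ obtains a field of size about $ns/2$ at the larger subpacketization $s^{\lceil n/2\rceil}$ \cite{LTS26}. To our knowledge, it was not known whether the two subpacketizations above can be reached for all parameters over a field of size polynomial in $n$.

In this paper, we show that a field of size $O(n)$, with an absolute constant, is always enough. All entries of our parity check matrices are given by a formula in one primitive element.

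\begin{theorem}\label{thm:main}
Let $k\ge1$, $k+1\le d\le n-1$ and $s=d-k+1$.
\begin{itemize}
\item[(a)] If $q>(4s-2)\lceil n/(s+1)\rceil$, then there is an explicit $(n,k)$ MSR code over $\F_q$ for $d$ helper nodes with $\ell=s^{\lceil n/(s+1)\rceil}$.
\item[(b)] If $q>(4s-2)\lceil n/s\rceil$, then there is an explicit $(n,k)$ MSR code over $\F_q$ for $d$ helper nodes with uniform optimal access and $\ell=s^{\lceil n/s\rceil}$.
\end{itemize}
In particular, every prime power $q\ge4(n+s)$ works in both cases. If $s+1$ divides $q-1$, then $4s-2$ can be replaced by $2s+2$.
\end{theorem}

An MDS array code with large $\ell$ can exist even over $\F_2$, so it is not clear in advance that the field has to grow at all. Our second result shows that it must, and that a smaller alphabet has to be paid for in subpacketization.

\begin{theorem}\label{thm:lower}
Let $\tau=\lceil n/s\rceil$ and assume that $k\ge\tau+2$. Every $(n,k)$ MSR code for $d$ helper nodes with uniform optimal access over an alphabet of size $q\ge2$, linear or not, satisfies
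\begin{equation}\label{eq:lower}
\ell\ \ge\ s^{\tau}\Big\lceil\log_q\big(\max\{k-\tau,\,r\}+1\big)\Big\rceil .
\end{equation}
If the positions read at a helper may also depend on that helper, but not on the other helpers, then the same statement holds with $\tau=\lceil(n-1)/s\rceil$.
\end{theorem}

\begin{corollary}\label{cor:tight}
Assume that $k\ge\lceil n/s\rceil+2$. For every prime power $q$, the smallest subpacketization $\ell^*(q)$ of an $(n,k)$ MSR code over $\F_q$ with uniform optimal access satisfies
\[
s^{\lceil n/s\rceil}\big\lceil\log_q(n/4)\big\rceil\ \le\ \ell^*(q)\ \le\ s^{\lceil n/s\rceil}\big\lceil\log_q(8n)\big\rceil .
\]
\end{corollary}

So the smallest field that supports $\ell=s^{\lceil n/s\rceil}$ has size $\Theta(n)$, uniformly in $d$. For $q=2$, the smallest subpacketization is $s^{\lceil n/s\rceil}(\log_2n+O(1))$. Binary constructions such as those in \cite{Ma25} multiply a power of $s$ by the subpacketization of a base code, and the corollary shows that some extra factor is unavoidable.

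The main step is the evaluation of the determinant of the matrix $Q$ in Lemma~\ref{lm:det}. We take from \cite{WLHY22} the idea of letting several nodes share one digit and then proving the MDS property by factoring a determinant completely. For $s=2$, each group leaves a single nontrivial factor, and this factor is easy to avoid. For larger $s$, there is one determinant for each subset of a group. We do not try to avoid their zeros one at a time. Instead, we give each pair $a,b$ of nodes in a group the two evaluation points $\alpha_a\alpha_b$ and $c\,\alpha_a\alpha_b$. With this choice, all the determinants factor at once, and the same simple conditions keep every factor nonzero. If the $\alpha_a$ form a geometric progression, then the points repeat heavily, and a group uses only $O(s)$ field elements in place of about $s^2$.

Finally, we record what else is borrowed and what remains open. The block Vandermonde form of the parity checks is due to Ye and Barg \cite{Ye17a}. The shape of our matrices and the reduction to conditions inside one group come from \cite{WLHY22,LWHY24}. We prove the reduction again because our evaluation points are not distinct. The use of two symmetric matrices in Lemma~\ref{lm:det} is in the spirit of product-matrix codes \cite{Rashmi11} and of a theorem of Taussky and Zassenhaus \cite{TZ59}. The proof of Theorem~\ref{thm:lower} starts from the intersection argument of \cite{Tamo14,Balaji22}, and adds the observation that a small intersection carries a long MDS code. We do not determine the best constant in the field size. We also prove no converse to Theorem~\ref{thm:main}(a), whose subpacketization is conjectured in \cite{AG21} to be essentially optimal for $d=n-1$.

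\section{New code construction}\label{construction}

Let $\F=\F_q$, and write $[m]=\{0,1,\dots,m-1\}$. A codeword is a tuple $(C_0,\dots,C_{n-1})$ of column vectors in $\F^\ell$ such that
\begin{equation}\label{eq:pc}
\sum_{i=0}^{n-1}A_i^t\,C_i=\mathbf0\qquad\text{for all }t\in[r],
\end{equation}
where the $\ell\times\ell$ matrices $A_i$ are defined below.

The two parts of Theorem~\ref{thm:main} differ only in the group size $g$. We take $g=s+1$ for part (a) and $g=s$ for part (b). Put $\bar n=\lceil n/g\rceil$ and $\ell=s^{\bar n}$. Node $jg+a$, with $j\in[\bar n]$ and $a\in[g]$, is the $a$th node of group $j$. The last group may be incomplete. We identify $\F^\ell$ with the tensor product of $\bar n$ copies of $\F^s$. The $j$th copy corresponds to the $j$th digit in the base-$s$ expansion of a coordinate index.

The code depends on nonzero elements $\alpha_0,\dots,\alpha_s$, $c$ and $\theta_0,\dots,\theta_{\bar n-1}$ of $\F$. For distinct $a,x\in[s+1]$, let
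\begin{equation}\label{eq:lambda}
\lambda_{a,x}=\begin{cases}\alpha_a\alpha_x&\text{if }a<x,\\ c\,\alpha_a\alpha_x&\text{if }a>x,\end{cases}
\end{equation}
and let $\Lambda$ be the set of all these values. We impose three conditions.
\begin{itemize}
\item[(C1)] The $2s+2$ elements $\alpha_x$ and $c\,\alpha_x$, $x\in[s+1]$, are distinct.
\item[(C2)] The elements $1,c,\dots,c^{s}$ are distinct.
\item[(C3)] The sets $\theta_j\Lambda$, $j\in[\bar n]$, are pairwise disjoint.
\end{itemize}
Since $\{\lambda_{a,x},\lambda_{x,a}\}=\{\alpha_a\alpha_x,\,c\,\alpha_a\alpha_x\}$, condition (C1) gives the following fact.
\begin{equation}\label{eq:cross}
\text{For each fixed $a$, the $2s$ elements $\lambda_{a,x}$ and $\lambda_{x,a}$, $x\ne a$, are distinct.}
\end{equation}

Let $u_0,\dots,u_{s-1}$ be the standard basis of $\F^s$, and let $u_s=\mathbf0$. For each $a\in[s+1]$, the $s$ vectors $u_a-u_x$, $x\ne a$, form a basis of $\F^s$. We define the $s\times s$ matrix $K_a$ by
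\begin{equation}\label{eq:K}
K_a(u_a-u_x)=\lambda_{a,x}(u_a-u_x)\qquad\text{for all }x\in[s+1]\setminus\{a\}.
\end{equation}
Concretely, $K_s=\operatorname{diag}(\lambda_{s,0},\dots,\lambda_{s,s-1})$. For $a<s$, the $(a,a)$ entry of $K_a$ is $\lambda_{a,s}$. For $x\ne a$, the $(x,x)$ entry is $\lambda_{a,x}$ and the $(a,x)$ entry is $\lambda_{a,s}-\lambda_{a,x}$. All other entries are zero.

The matrix of node $jg+a$ acts as $\theta_jK_a$ on digit $j$ and as the identity on the other digits:
\begin{equation}\label{eq:A}
A_{jg+a}=I_{s^{\bar n-1-j}}\otimes\theta_jK_a\otimes I_{s^{j}} .
\end{equation}
For $s=2$ and $g=3$, this is the code of \cite{WLHY22} with a particular choice of evaluation points.

\begin{lemma}\label{lm:choice}
Let $\omega$ be a primitive element of $\F$. Conditions (C1)--(C3) hold in each of the following two cases.
\begin{itemize}
\item[(i)] $q>(4s-2)\bar n$, with $\alpha_a=\omega^{2a}$, $c=\omega$ and $\theta_j=\omega^{(4s-2)j}$.
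\item[(ii)] $q-1=(s+1)p$ for an integer $p\ge2\bar n$, with $\alpha_a=\omega^{pa}$, $c=\omega$ and $\theta_j=\omega^{2j}$.
\end{itemize}
\end{lemma}
\begin{proof}
In both cases, the order $q-1$ of $\omega$ is at least $2s+2$, because $s\ge2$. This gives (C2).

In case (i), the elements in (C1) are $\omega^0,\dots,\omega^{2s+1}$, so they are distinct. For $a\ne x$, we have $1\le a+x\le2s-1$. Hence $\Lambda\subseteq\{\omega^e:2\le e\le4s-1\}$. The sets $\theta_j\Lambda$ thus lie in consecutive disjoint ranges of $4s-2$ exponents each, and these ranges have total length at most $q-1$.

In case (ii), the $\alpha_a$ are the elements of the subgroup $G$ of order $s+1$, and the cosets $\omega^eG$, $e\in[p]$, are disjoint. This gives (C1). It also gives (C3), because $\theta_j\Lambda\subseteq\omega^{2j}G\cup\omega^{2j+1}G$.
\end{proof}

\section{A concrete example}\label{example}

Take $n=8$, $k=4$ and $d=6$, so that $r=4$ and $s=3$. With $g=4$, there are two groups and $\ell=9$. We apply Lemma~\ref{lm:choice}(ii) with $q=17$ and $\omega=3$. Then $(\alpha_0,\dots,\alpha_3)=(1,13,16,4)$, $c=3$ and $(\theta_0,\theta_1)=(1,9)$. The evaluation points are
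\[
(\lambda_{a,x})=\begin{bmatrix}\cdot&13&16&4\\5&\cdot&4&1\\14&12&\cdot&13\\12&3&5&\cdot\end{bmatrix}.
\]
The twelve entries take only eight values, and $9\Lambda$ consists of the other eight nonzero elements of $\F_{17}$. The matrices in \eqref{eq:K} are
\[
K_0=\begin{bmatrix}4&8&5\\0&13&0\\0&0&16\end{bmatrix},\quad
K_1=\begin{bmatrix}5&0&0\\13&1&14\\0&0&4\end{bmatrix},\quad
K_2=\begin{bmatrix}14&0&0\\0&12&0\\16&1&13\end{bmatrix},\quad
K_3=\begin{bmatrix}12&0&0\\0&3&0\\0&0&5\end{bmatrix},
\]
and $A_a=I_3\otimes K_a$, $A_{4+a}=9K_a\otimes I_3$ for $a\in[4]$.

\subsection{MDS property}

We show how to recover $C_0,C_1,C_2,C_4$ from the other four nodes. By linearity, we may assume that the other nodes are zero. Subtracting $A_4$ times the $t$th equation of \eqref{eq:pc} from the next equation gives
\[
\sum_{a=0}^2A_a^t(A_a-A_4)C_a=\mathbf0\qquad\text{for }t=0,1,2 .
\]
Here $A_a$ and $A_4$ commute and have no common eigenvalue, so $A_a-A_4$ is invertible. It is therefore enough to show that the $9\times9$ matrix with blocks $K_a^t$, $a,t\in[3]$, is invertible.

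By \eqref{eq:K}, a vector in the left kernel of this matrix is a triple of polynomials $f_0,f_1,f_2$ of degree at most $2$ with the following properties. First, $f_0(4)=f_1(1)=f_2(13)=0$. Second, $f_0-f_1$ vanishes at $13$ and $5$, $f_2-f_0$ vanishes at $16$ and $14$, and $f_1-f_2$ vanishes at $4$ and $12$. So the three differences are scalar multiples of
\[
z^2+16z+14,\qquad z^2+4z+3,\qquad z^2+z+14 .
\]
These polynomials are linearly independent over $\F_{17}$, and the differences sum to zero. Hence $f_0=f_1=f_2$. The common polynomial has three roots, so it is zero.

\subsection{Optimal repair bandwidth for single node failure}

To repair $C_0$, write $C_0=\sum_{x=1}^3Y_x\otimes(u_0-u_x)$ with $Y_x\in\F^3$. Let $\overline C_i\in\F^3$ consist of the coordinates of $C_i$ whose least significant digit is $0$. Keeping only these coordinates in \eqref{eq:pc}, we obtain
\[
13^tY_1+16^tY_2+4^tY_3+5^t\,\overline C_1+14^t\,\overline C_2+12^t\,\overline C_3+\sum_{a=0}^3(9K_a)^t\,\overline C_{4+a}=\mathbf0,\qquad t\in[4].
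\]
After six helpers send their vectors $\overline C_i$, the unknowns are $Y_1,Y_2,Y_3$ and one more vector. Its coefficient is the $t$th power of a scalar or of a diagonalizable matrix, and none of the eigenvalues involved is $13$, $16$ or $4$. So the system splits into ordinary Vandermonde systems, and $C_0$ is recovered from $3=\ell/s$ symbols per helper.

\section{MDS property}\label{MDS}

For square matrices $M_0,\dots,M_{m-1}$ of the same size, let
\[
\Van(M_0,\dots,M_{m-1})=\begin{bmatrix}I&\cdots&I\\M_0&\cdots&M_{m-1}\\\vdots&&\vdots\\M_0^{m-1}&\cdots&M_{m-1}^{m-1}\end{bmatrix}.
\]
The code \eqref{eq:pc} is an $(n,k)$ MDS array code if $\Van(A_i:i\in\mathcal F)$ is invertible for every set $\mathcal F$ of $r$ nodes. We first reduce this to a statement about one group. The reduction uses the block companion matrix of a matrix polynomial, see \cite{GLR82}. We state it in a form that also covers repair.

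\begin{lemma}\label{lm:global}
Let $V=V_0\otimes\dots\otimes V_{\bar n-1}$. For each $j$, let $M_{j,a}$, $a\in[m_j]$, be diagonalizable matrices over $\F$ acting on $V_j$, where $m_j\ge0$. Let $\widehat M_{j,a}$ act as $M_{j,a}$ on $V_j$ and as the identity on the other factors. Assume that
\begin{itemize}
\item[(i)] $\Van(M_{j,a}:a\in[m_j])$ is invertible whenever $m_j>0$;
\item[(ii)] $M_{j,a}$ and $M_{j',a'}$ have no common eigenvalue whenever $j\ne j'$.
\end{itemize}
Put $m=\sum_jm_j$. If vectors $Y_{j,a}\in V$ satisfy
\begin{equation}\label{eq:system}
\sum_{j}\sum_{a\in[m_j]}\widehat M_{j,a}^{\,t}\,Y_{j,a}=\mathbf0\qquad\text{for all }t\in[m],
\end{equation}
then they are all zero.
\end{lemma}
\begin{proof}
We use induction on the number of indices $j$ with $m_j>0$. If there are none, there is nothing to prove. Otherwise, fix such a $j$, and put $p=m_j$ and $W=\Van(M_{j,a}:a\in[p])$. Since $W$ is invertible, there are matrices $P_0,\dots,P_{p-1}$ on $V_j$ such that, with $P_p=I$,
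\begin{equation}\label{eq:annihilate}
\sum_{e=0}^pP_eM_{j,a}^e=0\qquad\text{for all }a\in[p].
\end{equation}

We claim that $P(\xi)=\sum_eP_e\xi^e$ is invertible whenever $\xi\in\F$ is not an eigenvalue of any $M_{j,a}$. Let $\Gamma$ be the block matrix with identity blocks just above the diagonal, last block row $(-P_0,\dots,-P_{p-1})$, and zeros elsewhere. By \eqref{eq:annihilate},
\[
\Gamma W=W\operatorname{diag}(M_{j,0},\dots,M_{j,p-1}),
\]
so every eigenvalue of $\Gamma$ is an eigenvalue of some $M_{j,a}$. If $P(\xi)v=\mathbf0$ with $v\ne\mathbf0$, then the vector with blocks $v,\xi v,\dots,\xi^{p-1}v$ is an eigenvector of $\Gamma$ with eigenvalue $\xi$. This proves the claim.

For $t\in[m-p]$, multiply equation $t+e$ of \eqref{eq:system} by $\widehat P_e$ and sum over $0\le e\le p$. The terms with first index $j$ cancel by \eqref{eq:annihilate}. For $j'\ne j$, the matrices $\widehat P_e$ and $\widehat M_{j',a}$ commute. So we are left with
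\[
\sum_{j'\ne j}\sum_{a\in[m_{j'}]}\widehat M_{j',a}^{\,t}\,R_{j',a}Y_{j',a}=\mathbf0,\qquad\text{where }R_{j',a}=\sum_{e=0}^p\widehat P_e\widehat M_{j',a}^{\,e}.
\]
By the induction hypothesis, $R_{j',a}Y_{j',a}=\mathbf0$. On the eigenspace of $\widehat M_{j',a}$ for an eigenvalue $\xi$, the matrix $R_{j',a}$ acts as $P(\xi)$ on the factor $V_j$. These eigenspaces decompose $V$, so $R_{j',a}$ is invertible by (ii) and the claim. Hence $Y_{j',a}=\mathbf0$ for all $j'\ne j$. The first $p$ equations of \eqref{eq:system} and the invertibility of $W$ now give $Y_{j,a}=\mathbf0$ for all $a$.
\end{proof}

The next lemma is the reason for the choice \eqref{eq:lambda}.

\begin{lemma}\label{lm:det}
Let $m\ge2$, let $\beta_0,\dots,\beta_{m-1}\in\F$ be distinct and nonzero, and let $c\in\F$. Consider the linear map that takes the coefficients of $m$ polynomials $f_0,\dots,f_{m-1}$ of degree less than $m$ to the values
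\begin{equation}\label{eq:values}
(f_a-f_b)(\beta_a\beta_b),\qquad(f_a-f_b)(c\,\beta_a\beta_b),\qquad 0\le a<b<m,
\end{equation}
together with the $m$ coefficients of $f_0$. Its $m^2\times m^2$ matrix $Q$ satisfies
\begin{equation}\label{eq:det}
\det Q=\pm\prod_{a\in[m]}\beta_a^{\binom m2}\prod_{0\le a<b<m}(\beta_b-\beta_a)^{m-2}\prod_{0\le i<j<m}(c^j-c^i).
\end{equation}
In particular, if $1,c,\dots,c^{m-1}$ are distinct and all the values \eqref{eq:values} vanish, then $f_0=f_1=\dots=f_{m-1}$.
\end{lemma}
\begin{proof}
Let $W=(\beta_a^i)_{a,i\in[m]}$ and $\Delta=\det W=\prod_{a<b}(\beta_b-\beta_a)$. We introduce new variables $X_{i,j}$, $i,j\in[m]$, by writing
\begin{equation}\label{eq:subst}
f_a(z)=\sum_{i,j\in[m]}X_{i,j}\,\beta_a^{\,i-j}z^j .
\end{equation}
For fixed $j$, the coefficients of $z^j$ in $f_0,\dots,f_{m-1}$ are obtained by applying $\operatorname{diag}(\beta_a^{-j})W$ to $(X_{i,j})_{i\in[m]}$. So the matrix $T$ of the substitution \eqref{eq:subst} has
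\begin{equation}\label{eq:detT}
\det T=\pm\Delta^m\prod_{a\in[m]}\beta_a^{-\binom m2}\ne0 .
\end{equation}

We now compute $\det(QT)$. For $\gamma\in\{1,c\}$, we have $f_a(\gamma\beta_a\beta_b)=\sum_{i,j}\gamma^jX_{i,j}\beta_a^i\beta_b^j$. Therefore
\begin{equation}\label{eq:antisym}
(f_a-f_b)(\gamma\beta_a\beta_b)=\sum_{0\le i<j<m}\big(\beta_a^i\beta_b^j-\beta_a^j\beta_b^i\big)\big(\gamma^jX_{i,j}-\gamma^iX_{j,i}\big).
\end{equation}
The right-hand side does not involve the diagonal variables $X_{j,j}$. The coefficient of $z^j$ in $f_0$ is $X_{j,j}$ plus a combination of off-diagonal variables. Thus $QT$ is block triangular, and one of its two diagonal blocks is the identity.

The other diagonal block takes the off-diagonal variables to the values \eqref{eq:values}. By \eqref{eq:antisym}, it is a composition of two maps. The first acts on each pair $i<j$ by
\[
(X_{i,j},X_{j,i})\longmapsto\big(X_{i,j}-X_{j,i},\ c^jX_{i,j}-c^iX_{j,i}\big),
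\]
which has determinant $c^j-c^i$. The second applies the matrix of $2\times2$ minors of $W$, once for $\gamma=1$ and once for $\gamma=c$. By the Sylvester--Franke identity $\det(\bigwedge^2W)=(\det W)^{m-1}$, this matrix has determinant $\Delta^{m-1}$. Hence
\[
\det(QT)=\pm\Delta^{2m-2}\prod_{i<j}(c^j-c^i).
\]
Dividing by \eqref{eq:detT} gives \eqref{eq:det}.

For the last statement, note that $Q$ is invertible and that it sends the tuple $(f_a-f_0)_{a\in[m]}$ to zero.
\end{proof}

\begin{lemma}\label{lm:local}
For every nonempty $B\subseteq[s+1]$, the matrix $\Van(K_a:a\in B)$ is invertible.
\end{lemma}
\begin{proof}
Let $m=|B|$, and let $(v_0,\dots,v_{m-1})$ lie in the left kernel, where each $v_t$ is a row vector of length $s$. For $x\in[s+1]$, define
\[
f_x(z)=\sum_{t\in[m]}(v_tu_x)\,z^t .
\]
Then $f_s=0$, since $u_s=\mathbf0$. For $a\in B$, we have $\sum_tv_tK_a^t=0$. Applying this row vector to $u_a-u_x$ and using \eqref{eq:K}, we get
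\begin{equation}\label{eq:agree}
f_a(\lambda_{a,x})=f_x(\lambda_{a,x})\qquad\text{for all }a\in B\text{ and }x\ne a .
\end{equation}

If $a,b\in B$ are distinct, then \eqref{eq:agree} applies to both $(a,b)$ and $(b,a)$. So $f_a-f_b$ vanishes at $\alpha_a\alpha_b$ and at $c\,\alpha_a\alpha_b$. By (C1), (C2) and Lemma~\ref{lm:det}, all $f_a$ with $a\in B$ are equal to one polynomial $\phi$. This is also true, trivially, when $m=1$.

If $x\notin B$, then $f_x-\phi$ vanishes at the $m$ points $\lambda_{a,x}$, $a\in B$. These points are distinct by \eqref{eq:cross}, and the degree is less than $m$, so $f_x=\phi$.

Thus all the polynomials $f_x$ are equal to $f_s=0$. Since $u_0,\dots,u_{s-1}$ is a basis, every $v_t$ is zero.
\end{proof}

We can now prove the MDS property. Let $\mathcal F$ be a set of $r$ nodes, and put $B_j=\{a\in[g]:jg+a\in\mathcal F\}$. Apply Lemma~\ref{lm:global} to the matrices $\theta_jK_a$, $a\in B_j$, which are diagonalizable by \eqref{eq:K}. Multiplying all matrices of a group by $\theta_j$ only rescales the block rows of their Vandermonde matrix, so hypothesis (i) follows from Lemma~\ref{lm:local}. Their eigenvalues lie in $\theta_j\Lambda$, so hypothesis (ii) follows from (C3). Hence $\Van(A_i:i\in\mathcal F)$ is invertible.

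\section{Optimal repair bandwidth for single node failure}\label{repair}

Define the row vectors $\rho_a=u_a^T$ for $a\in[s]$, and $\rho_s=-(1,1,\dots,1)$. For all $a,b,x\in[s+1]$, a direct check gives
\[
\rho_a(u_b-u_x)=\delta_{a,b}-\delta_{a,x},
\]
where $\delta$ is the Kronecker symbol. By \eqref{eq:K}, we obtain
\begin{align}
\rho_aK_b&=\lambda_{b,a}\,\rho_a&&\text{for }b\ne a,\label{eq:mate}\\
\rho_aK_a^t(u_a-u_x)&=\lambda_{a,x}^t&&\text{for }x\ne a.\label{eq:own}
\end{align}
To verify \eqref{eq:mate}, evaluate both sides on the basis $u_b-u_x$, $x\ne b$.

Suppose that node $i=jg+a$ fails. Its repair matrix is the $(\ell/s)\times\ell$ matrix
\[
S=I_{s^{\bar n-1-j}}\otimes\rho_a\otimes I_{s^j},
\]
and each helper $i'$ sends $\overline C_{i'}=SC_{i'}$. We multiply \eqref{eq:pc} by $S$ and consider the three kinds of terms.

{\bf First case: the failed node.} Expanding digit $j$ in the basis $u_a-u_x$ splits $C_i$ into $s$ vectors $Y_x\in\F^{\ell/s}$, $x\in[s+1]\setminus\{a\}$, which together determine $C_i$. By \eqref{eq:own},
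\[
SA_i^tC_i=\sum_{x\ne a}(\theta_j\lambda_{a,x})^t\,Y_x .
\]

{\bf Second case: another node of group $j$.} By \eqref{eq:mate}, for $b\ne a$ we have
\[
SA_{jg+b}^tC_{jg+b}=(\theta_j\lambda_{b,a})^t\,\overline C_{jg+b}.
\]

{\bf Third case: a node of another group.} Let $i'=j'g+b$ with $j'\ne j$. Since $S$ and $A_{i'}$ act on different digits,
\[
SA_{i'}^tC_{i'}=\overline A_{i'}^{\,t}\,\overline C_{i'},
\]
where $\overline A_{i'}$ acts as $\theta_{j'}K_b$ on digit $j'$ of the remaining $\bar n-1$ digits.

Now choose any $d$ helpers. The unknowns in the $r$ resulting equations are the $s$ vectors $Y_x$ and the vectors $\overline C_{i'}$ of the $n-1-d=r-s$ surviving nodes that do not help. So there are exactly $r$ unknown vectors. Their homogeneous system has the form \eqref{eq:system}, where the $j$th factor is replaced by the one-dimensional space $\F$.

On this factor, the matrices are the scalars $\theta_j\lambda_{a,x}$, $x\ne a$, and some of the scalars $\theta_j\lambda_{b,a}$, $b\ne a$. They are distinct by \eqref{eq:cross}, so their Vandermonde matrix is invertible. For the other factors, hypothesis (i) of Lemma~\ref{lm:global} follows from Lemma~\ref{lm:local}. Hypothesis (ii) again follows from (C3). The system therefore has a unique solution, and $C_i$ is recovered from $\ell/s$ symbols per helper.

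If $g=s$, then $a<s$. In this case $\overline C_{i'}$ consists of the coordinates of $C_{i'}$ whose $j$th digit equals $a$, so the code has uniform optimal access. Together with Lemma~\ref{lm:choice} and Section~\ref{MDS}, this proves Theorem~\ref{thm:main}. The bound $4(n+s)$ follows from $(4s-2)\lceil n/s\rceil<4(n+s)$.

\section{Lower bound on the field size}\label{lower}

In this section, the code is any subset of $(\Sigma^\ell)^n$, where $|\Sigma|=q$, whose projection to every $k$ nodes is a bijection onto $(\Sigma^\ell)^k$. For distinct nodes $i$ and $j$, let $H_{i,j}\subseteq[\ell]$ be the set of $\ell/s$ positions that helper $j$ reads for the repair of node $i$. For $A\subseteq[n]$ and $j\notin A$, put
\[
H_{A,j}=\bigcap_{i\in A}H_{i,j},\qquad H_{\emptyset,j}=[\ell].
\]
Let $C_j^A$ be the restriction of $C_j$ to $H_{A,j}$, and abbreviate $C_j^{\{i\}}$ to $C_j^i$. A set in the subscript denotes a tuple, as in $C_K^A=(C_j^A)_{j\in K}$.

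\begin{lemma}\label{lm:intersect}
Let $A\subseteq[n]$ with $|A|\le k-1$.
\begin{itemize}
\item[(i)] Let $K\subseteq[n]\setminus A$ with $|K|=k-|A|$. For every $j\notin A$, the vector $C_j^A$ is a function of $C_A$ and $C_K^A$.
\item[(ii)] The size $\mu_A=|H_{A,j}|$ is the same for all $j\notin A$.
\item[(iii)] $\mu_A\le\ell/s^{|A|}$.
\end{itemize}
\end{lemma}
\begin{proof}
For $A=\emptyset$, the statements are immediate. Let $i\in A$, put $A'=A\setminus\{i\}$, and let $K$ be as in (i). There are $r\ge s$ nodes outside $A\cup K$. Let $J$ be any $s$ of them. Then $A'\cup K\cup J$ is a set of $d$ helpers for node $i$.

Fix the values of $C_{A'}$ and $C_K^i$. On the codewords with these values, $C_i$ is a function of $C_J^i$, which has at most $q^\ell$ possible values. By the MDS property, $C_i$ takes all $q^\ell$ values, even if the whole of $C_K$ is fixed. So this function is a bijection, and we obtain two facts.
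\begin{itemize}
\item[(F1)] $C_J^i$ is a function of $C_A$ and $C_K^i$.
\item[(F2)] When $C_{A'}$ and $C_K$ are fixed, $C_J^i$ takes all $q^\ell$ values.
\end{itemize}

For (i), we may assume that $j\notin K$, and we choose $J$ to contain $j$. The $k\ell$ symbols of $C_A$ and $C_K$ can be chosen freely and determine the codeword. Consider a symbol of a node $j'\in K$ at a position outside $H_{A,j'}$. This position is outside $H_{i,j'}$ for some $i\in A$. By (F1), changing only this symbol does not change $C_j^i$, and hence does not change its subvector $C_j^A$. Changing such symbols one at a time proves (i).

For (ii), take distinct $j,j'\notin A$, and choose $K$ with $j'\in K$ and $j\notin K$. Fix the $k-1$ nodes in $A\cup(K\setminus\{j'\})$. Then $C_j^A$ takes all $q^{|H_{A,j}|}$ values by the MDS property, and it is a function of $C_{j'}^A$ by (i). So $|H_{A,j}|\le|H_{A,j'}|$, and equality follows by symmetry.

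For (iii), fix $C_{A'}$ and $C_K$. By (F2), the subvector $C_J^A$ of $C_J^i$ takes $q^{s\mu_A}$ values. It is also a subvector of $C_J^{A'}$. By (i) applied to $A'$ and $K\cup\{i\}$, the latter is now a function of $C_i^{A'}$, so it takes at most $q^{\mu_{A'}}$ values. Hence $s\mu_A\le\mu_{A'}$, and (iii) follows by induction on $|A|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If the access is uniform, then $H_{i,j}$ does not depend on $j$. These $n$ sets have size $\ell/s$ each, so some position lies in at least $\lceil n/s\rceil$ of them. In the second setting, fix a helper $j$. Some position lies in at least $\lceil(n-1)/s\rceil$ of the sets $H_{i,j}$, $i\ne j$. In both settings, we obtain a set $A$ with $|A|=\tau$ and $\mu_A\ge1$.

Fix a value of $C_A$, and consider the words $(C_j^A)_{j\notin A}$. Put $\kappa=k-\tau\ge2$ and $\nu=q^{\mu_A}$. These words have length $\kappa+r$ over an alphabet of size $\nu$. Any $\kappa$ of their entries take all $\nu^\kappa$ values by the MDS property, and they determine the other entries by Lemma~\ref{lm:intersect}(i). So the words form an MDS code of dimension $\kappa\ge2$ and redundancy $r\ge2$.

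We apply two classical bounds for such codes \cite{Bush52}, whose proofs are short. First, fix $\kappa-2$ entries and delete them. This leaves $\nu^2$ words of length $r+2$, any two of which agree in at most one position. A given word agrees with $\nu-1$ other words in each position. Hence $(r+2)(\nu-1)\le\nu^2-1$, which means $\nu\ge r+1$. Second, keep only $\kappa+2$ positions of the original words. This gives $\nu^\kappa$ words with minimum distance $3$. The Hamming bound yields $1+(\kappa+2)(\nu-1)\le\nu^2$, which means $\nu\ge\kappa+1$.

Thus $q^{\mu_A}\ge\max\{k-\tau,r\}+1$. Since $\mu_A$ is an integer and $\ell\ge s^\tau\mu_A$ by Lemma~\ref{lm:intersect}(iii), we obtain \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
Let $\tau=\lceil n/s\rceil$. Since $s\ge2$, we have $n-\tau\ge(n-1)/2$, and so
\[
\max\{k-\tau,r\}+1\ \ge\ \frac{n-\tau}2+1\ >\ \frac n4 .
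\]
The lower bound now follows from Theorem~\ref{thm:lower}.

For the upper bound, let $e=\lceil\log_q(8n)\rceil$. Then $q^e\ge4(n+s)$, so Theorem~\ref{thm:main}(b) gives a code over $\F_{q^e}$ with subpacketization $s^\tau$. Write each symbol as $e$ coordinates in a basis over $\F_q$. This preserves the MDS property and uniform optimal access, and the new subpacketization is $e\,s^\tau$.
\end{proof}

\end{document}
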